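\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\LAM}{\Lambda}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HLC}{\mathbf{HLC}}
\newcommand{\DLC}{\mathbf{DLC}}
\newcommand{\sbe}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\ems}{\emptyset}
\newcommand{\we}{\wedge}
\newcommand{\inv}{^{-1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cuk}{\,\check{}\,}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\title{\bf A Short Proof of Dimov's Duality Theorem for Locally Compact Spaces}
\author{Claude}
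\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dimov's duality between locally compact Hausdorff spaces and complete local contact algebras is proved directly from the axioms. The continuous map dual to a morphism is obtained by one application of the finite intersection property.
\end{abstract}

{\footnotesize {\em MSC:} primary 18A40, 54D45; secondary 06E15, 54E05.}

\section*{Introduction}

De Vries \cite{dV} showed that compact Hausdorff spaces are dual to complete Boolean algebras carrying a suitable proximity relation. For locally compact Hausdorff spaces, the corresponding objects were found by Roeper \cite{R}. They are an algebraic form of Leader's local proximities \cite{LE} and are now called complete local contact algebras; a proof of Roeper's representation theorem by proximity methods is given in \cite{VDDB}. Dimov \cite{D} supplied the morphisms. He defined a category $\DLC$ of these algebras and proved that it is dually equivalent to the category $\HLC$ of locally compact Hausdorff spaces and all continuous maps.

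We know of three proofs of Dimov's theorem. The original one starts from Roeper's theorem, identifies the points of the dual space with the prime elements of a frame of $\delta$-ideals, and reaches the duality through more than twenty auxiliary statements. Bezhanishvili, Morandi and Olberding \cite[Section 7]{BMO} deduce the theorem from their duality for completely regular spaces, which in turn uses the dualities of de Vries and Tarski and the Stone--\v{C}ech compactification. Dimov, Ivanova-Dimova and Tholen \cite{DIT} extend a Stone-type duality for extremally disconnected spaces along projective covers, and then show that the resulting quotient category is isomorphic to $\DLC$.

The proof given here needs no earlier duality and no intermediate category. It is organized around the inclusions
$$f\inv(\intr G)\sbe\p(G)\sbe f\inv(G),$$
which relate a map $f:X\lra Y$ to a function $\p$ from the regular closed subsets $G$ of $Y$ to those of $X$. Given a morphism $\p$, we let $f(x)$ be {\em any}\/ point common to all $G$ with $x\in\intr\p(G)$. Compactness provides such a point, and the third axiom for morphisms then yields the inclusions and the continuity of $f$. The inclusions determine $f$, and they are stable under ordinary composition. So the associativity of the unusual composition of $\DLC$, the functoriality of the dual space and the homeomorphism of a space with its second dual all follow formally. The complete theorem is obtained, with Dimov's formulas for both functors and both natural isomorphisms. We also prove the part of Roeper's theorem that we use. The only outside tools are elementary topology and the Boolean prime ideal theorem.

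Several ingredients are borrowed. The cluster generated by an ultrafilter, used in Theorem \ref{roeper}, is a classical construction (see \cite[Section 5]{NW} and \cite{VDDB}), and the first assertion of Step 2 of that proof is \cite[Proposition 3.2(a)]{D}. The routine check that a continuous map induces a morphism is essentially that of \cite[Lemma 3.17]{D}. The family of sets that defines $f(x)$ is the inverse image of a neighbourhood filter, which also underlies de Vries' definition of the dual of a morphism \cite{dV}. The simplification comes from intersecting this family in the space, so that it never has to be turned into a cluster or a maximal round filter, and from deriving the rest of the duality from the two inclusions.

Our notation mostly follows \cite{D}; numbered references to that paper are to its arXiv version. The complement in a Boolean algebra is written $a^*$. We allow $0=1$, improper ideals and the empty space. Closure and interior are denoted by $\cl$ and $\intr$. From now on, {\em space}\/ means locally compact Hausdorff space.

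\section{Preliminaries}

\begin{defi}[\cite{R,VDDB}]\label{lca}
A {\em local contact algebra}\/ (LCA) $(A,\rho,\BB)$ consists of a Boolean algebra $A$, a binary relation $\rho$ on $A$ and an ideal $\BB$ of $A$, subject to the axioms below. In them, $a\ll b$ means that $a\rho b^*$ fails.

\smallskip
\noindent(C1) $a\rho a$ for $a\neq0$;\\
(C2) $a\rho b$ only if $a\neq0$ and $b\neq0$;\\
(C3) $\rho$ is symmetric;\\
(C4) $a\rho(b\vee c)$ iff $a\rho b$ or $a\rho c$;\\
(BC1) for $a\in\BB$ and $a\ll c$, there is $b\in\BB$ with $a\ll b\ll c$;\\
(BC2) for $a\rho b$, there is $c\in\BB$ with $a\rho(c\we b)$;\\
(BC3) for $a\neq0$, there is a non-zero $b\in\BB$ with $b\ll a$.

\smallskip
\noindent Members of $\BB$ are called {\em bounded}, and $a\rho b$ is read ``$a$ is in contact with $b$''. A {\em CLCA}\/ is an LCA whose Boolean algebra is complete. An {\em LCA-isomorphism}\/ is a Boolean isomorphism that preserves and reflects both contact and boundedness. We often write just $A$ for $(A,\rho,\BB)$.
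\end{defi}

By (C1)--(C4), the relation $\rho$ is monotone in each argument, $a\we b\neq0$ implies $a\rho b$, and $a\ll b$ implies $a\le b$. Also $a\ll1$ for every $a$.

We use the following standard property of a space $X$ (see \cite[Theorem 3.3.2]{E}). Here $RC(X)$ is the set of regular closed subsets of $X$, that is, of closures of open sets, and $CR(X)$ is the set of its compact members.

\begin{pro}\label{lc}
If $K\sbe U\sbe X$, with $K$ compact and $U$ open, then $K\sbe\intr H\sbe H\sbe U$ for some $H\in CR(X)$.
\end{pro}

\begin{exa}\label{standard}
Ordered by inclusion, $RC(X)$ is a complete Boolean algebra with
$$F^*=X\stm\intr F,\qquad F\we G=\cl\intr(F\cap G),\qquad \bigvee_iF_i=\cl\bigcup_iF_i.$$
For $F,G\in RC(X)$ and open $U,V\sbe X$,
\begin{equation}\label{meet}
\intr(F\we G)=\intr F\cap\intr G,\qquad \cl U\we\cl V=\cl(U\cap V).
\end{equation}
The first identity holds because $\intr(F\cap G)\sbe F\we G\sbe F\cap G$. The second holds because $U\cap V$ is dense in $\intr(\cl U\cap\cl V)$.

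Let $F\rho_XG$ mean $F\cap G\neq\ems$, so that $F\ll G$ means $F\sbe\intr G$. Then
$$\Psi^t(X)=(RC(X),\rho_X,CR(X))$$
is a CLCA. Indeed, (C1)--(C4) are clear, and (BC1) and (BC3) follow from Proposition \ref{lc}. For (BC2), take $x\in F\cap G$ and $H\in CR(X)$ with $x\in\intr H$; then $x\in F\cap(H\we G)$.
\end{exa}

\begin{defi}[\cite{VDDB,D}]\label{cluster}
In an LCA $(A,\rho,\BB)$, write $aCb$ if $a\rho b$ or if $a$ and $b$ are both unbounded. A {\em bounded cluster}\/ is a set $\s\sbe A$ which meets $\BB$ and satisfies:

\smallskip
\noindent(K1) $aCb$ for all $a,b\in\s$;\\
(K2) $a\vee b\in\s$ implies $a\in\s$ or $b\in\s$;\\
(K3) $\s$ contains every $a$ such that $aCb$ for all $b\in\s$.

\smallskip
\noindent Let $\Psi^a(A)$ be the set of bounded clusters, and put
$$\la_A(a)=\{\s\in\Psi^a(A)\mid a\in\s\}$$
(this is $\la^g_A(a)$ in \cite{D}). The relation $C$ is monotone, so by (K1) and (K3) a bounded cluster is an upper set; by (K1) it omits $0$. Together with (K2) this shows that $\la_A$ takes $0$, $1$ and $\vee$ to $\ems$, $\Psi^a(A)$ and $\cup$. We give $\Psi^a(A)$ the topology in which the sets $\la_A(a)$ form a base for the closed sets.
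\end{defi}

\section{The Theorems of Roeper and Dimov}

We begin with the objects.

\begin{theorem}[Roeper \cite{R}]\label{roeper}
For every CLCA $(A,\rho,\BB)$, the topological space $X=\Psi^a(A)$ is locally compact and Hausdorff, and $\la=\la_A$ is an LCA-isomorphism of $A$ onto $\Psi^t(X)$.
\end{theorem}

\begin{proof}
{\em Step 1. If $I$ is an ideal of $A$ and $b\in\BB\stm I$, then some $\s\in X$ contains $b$ and every element that is in contact with all members of $A\stm I$.}

Take an ultrafilter $u$ with $b\in u$ and $u\cap I=\ems$, and put
$$\s=\{a\in A\mid a\rho c\text{ for all }c\in u\}.$$
This set contains $u$ and all the required elements. It satisfies (K2) because $u$ is closed under meets. If $aCc$ for all $c\in\s$, then $a\rho(b\we c)$ for all $c\in u$, since $b\we c$ is a bounded member of $\s$. Thus $a\in\s$, which is (K3). For (K1), suppose that $aCa'$ fails. Then one of the two elements, say $a$, is bounded, and (BC1) gives $a\ll e\ll(a')^*$. Neither $a\rho e^*$ nor $a'\rho e$ holds, and $u$ contains $e^*$ or $e$. Hence $a\notin\s$ or $a'\notin\s$.

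\smallskip
{\em Step 2. Every member of a cluster $\s\in X$ lies above a bounded member of $\s$, and}
\begin{equation}\label{contact}
a\rho b\iff\la(a)\cap\la(b)\neq\ems.
\end{equation}

Take $c\in\s\cap\BB$ and, by (BC1), $d\in\BB$ with $c\ll d$. Then $d^*\notin\s$ by (K1). So for $a\in\s$, (K2) gives $a\we d\in\s$. If also $b\in\s$, then $(a\we d)\rho b$ by (K1), whence $a\rho b$. Conversely, let $a\rho b$. By (BC2) we may shrink $b$ so that it is bounded. Now apply Step 1 to the ideal of elements not in contact with $a$.

\smallskip
{\em Step 3. If $U\sbe X$ is open and $\s\in U$, there is $d\in\BB$ with}
\begin{equation}\label{nbd}
\s\in X\stm\la(d^*)\sbe\la(d)\sbe U.
\end{equation}

We may assume $U=X\stm\la(a)$. By (K3), some $c\in\s$ is not in contact with $a$, and by Step 2 we may take $c$ bounded. Choose $d\in\BB$ with $c\ll d\ll a^*$. Then (\ref{nbd}) follows from (\ref{contact}) and $\la(d)\cup\la(d^*)=X$.

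Of two distinct points, one lies in a set $X\stm\la(a)$ that omits the other. By (\ref{nbd}) it has a closed neighbourhood that omits the other. So $X$ is Hausdorff.

\smallskip
{\em Step 4. $\la$ is a Boolean isomorphism onto $RC(X)$.}

For open $U\sbe X$ put $j(U)=\bigvee\{d\in A\mid\la(d)\sbe U\}$. We claim that $\la(j(U))=\cl U$. The left side is closed and contains $U$ by (\ref{nbd}). If $\s\notin\cl U$, then (\ref{nbd}) gives $e$ with $\s\notin\la(e^*)$ and $\la(e)\cap U=\ems$. By (\ref{contact}), $\la(d)\sbe U$ implies $d\le e^*$. Hence $j(U)\le e^*$ and $\s\notin\la(j(U))$, proving the claim.

By (BC3) and (\ref{contact}), every $a\in A$ satisfies
$$a=\bigvee\{d\mid d\ll a\}=j(X\stm\la(a^*)).$$
With the claim, this shows that the image of $\la$ is exactly $RC(X)$. It also shows that $\la(a)\sbe\la(b)$ implies $b^*\le a^*$. So $\la$ is an order isomorphism, and hence a Boolean one.

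\smallskip
{\em Step 5. $\la(b)$ is compact iff $b\in\BB$.}

Let $b\in\BB$, and let $(a_i)$ be a family such that $\la(b)$ meets every finite intersection of the sets $\la(a_i)$. The elements $c$ for which $\la(c)$ misses some such intersection form an ideal $I$, and $b\notin I$. By (\ref{contact}), each $a_i$ is in contact with all members of $A\stm I$. Step 1 gives a point of $\la(b)\cap\bigcap_i\la(a_i)$. Thus $\la(b)$ is compact, and $X$ is locally compact by (\ref{nbd}). Conversely, if $\la(b)$ is compact, (\ref{nbd}) covers it by finitely many $\la(d)$ with $d\in\BB$. By Step 4, $b$ lies below their join, so it is bounded.
\end{proof}

\begin{defi}[Dimov \cite{D}]\label{dlc}
For any function $\p:(A,\rho,\BB)\lra(B,\eta,\BB')$ between CLCAs, put
$$\p\cuk(a)=\bigvee\{\p(b)\mid b\in\BB,\ b\ll a\}.$$
Call $\p$ a {\em $\DLC$-morphism}\/ if:

\smallskip
\noindent(DLC1) $\p(0)=0$;\\
(DLC2) $\p(a\we b)=\p(a)\we\p(b)$ for all $a,b\in A$;\\
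(DLC3) $(\p(a^*))^*\ll\p(b)$ whenever $a\in\BB$, $b\in A$ and $a\ll b$;\\
(DLC4) each member of $\BB'$ lies below $\p(a)$ for some $a\in\BB$;\\
(DLC5) $\p=\p\cuk$.

\smallskip
\noindent The objects of $\DLC$ are the CLCAs, and its composition is $\psi\diamond\p=(\psi\circ\p)\cuk$.
\end{defi}

That these data form a category is part of what has to be proved.

\begin{theorem}[Main Theorem; Dimov {\cite[Theorem 2.14]{D}}]\label{main}
$\DLC$ is a category, and it is dually equivalent to $\HLC$. More precisely, $\Psi^t$ and $\Psi^a$ extend to contravariant functors $\LAM^t:\HLC\lra\DLC$ and $\LAM^a:\DLC\lra\HLC$ such that
\begin{equation}\label{lt}
\LAM^t(f)(G)=\cl(f\inv(\intr G))
\end{equation}
for $f:X\lra Y$ and $G\in RC(Y)$, and
\begin{equation}\label{laf}
\LAM^a(\p)(\s')\cap\BB=\{a\in\BB\mid\p(b)\in\s'\text{ for all }b\in A\text{ with }a\ll b\}
\end{equation}
for $\p:(A,\rho,\BB)\lra(B,\eta,\BB')$ and $\s'\in\Psi^a(B)$. The maps $\la_A$ form a natural isomorphism $Id_{\DLC}\lra\LAM^t\circ\LAM^a$, and the maps
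$$t_X(x)=\{F\in RC(X)\mid x\in F\}$$
form a natural isomorphism $Id_{\HLC}\lra\LAM^a\circ\LAM^t$.
\end{theorem}

Formula (\ref{laf}) determines the cluster $\LAM^a(\p)(\s')$, since by Step 2 above a bounded cluster is the upper set generated by its bounded members.

\section{The Proof of the Main Theorem}

We first show that the $\DLC$-morphisms $\Psi^t(Y)\lra\Psi^t(X)$ correspond exactly to the continuous maps $X\lra Y$. Lemma \ref{easy} goes from maps to morphisms, and Lemma \ref{key}, the main step, goes back. Theorem \ref{roeper} then carries the correspondence over to all CLCAs. Throughout, $\LAM^t(f)$ is the function defined by (\ref{lt}).

\begin{defi}
Let $f:X\lra Y$ be a continuous map of spaces. A function $\p:RC(Y)\lra RC(X)$ {\em brackets}\/ $f$ if
\begin{equation}\label{br}
f\inv(\intr G)\sbe\p(G)\sbe f\inv(G)\qquad\text{for all }G\in RC(Y).
\end{equation}
\end{defi}

Clearly $\LAM^t(f)$ brackets $f$. As $f\inv(\intr G)$ is open, the first inclusion in (\ref{br}) gives $f\inv(\intr G)\sbe\intr\p(G)$.

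\begin{lm}\label{easy}
Let $f:X\lra Y$ and $g:Y\lra Z$ be continuous maps of spaces.

\smallskip
\noindent{\rm(a)} If $\p$ brackets $f$, then $\p\cuk=\LAM^t(f)$.

\noindent{\rm(b)} $\LAM^t(f)$ is a $\DLC$-morphism, and it determines $f$.

\noindent{\rm(c)} $\LAM^t(g\circ f)=\LAM^t(f)\diamond\LAM^t(g)$, and $\LAM^t(id_X)=id_{RC(X)}$.
\end{lm}

\begin{proof}
(a) By (\ref{br}) and Proposition \ref{lc},
$$\bigcup\{\p(H)\mid H\in CR(Y),\ H\sbe\intr G\}=f\inv(\intr G).$$
Take closures.

(b) Put $\p=\LAM^t(f)$. Axiom (DLC1) is clear, (DLC2) follows from (\ref{meet}), and (DLC5) from (a). Let $F\ll G$ in $RC(Y)$. Since $\intr(F^*)=Y\stm F$, we have $X\stm f\inv(F)\sbe\intr\p(F^*)$. Hence
$$(\p(F^*))^*\sbe f\inv(F)\sbe f\inv(\intr G)\sbe\intr\p(G),$$
which gives (DLC3). For $K\in CR(X)$, choose $G\in CR(Y)$ with $f(K)\sbe\intr G$. Then $K\sbe\p(G)$, which gives (DLC4). Finally, by (\ref{br}) and Proposition \ref{lc}, $f(x)$ is the only point common to all $G$ with $x\in\p(G)$. So $\p$ determines $f$.

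(c) Put $\p=\LAM^t(f)$ and $\psi=\LAM^t(g)$. For $G\in RC(Z)$,
\begin{align*}
f\inv(g\inv(\intr G))&\sbe f\inv(\intr\psi(G))\sbe\p(\psi(G))\\
&\sbe f\inv(\psi(G))\sbe f\inv(g\inv(G)).
\end{align*}
So $\p\circ\psi$ brackets $g\circ f$, and (a) applies. The assertion about identities is clear.
\end{proof}

\begin{lm}\label{key}
Every $\DLC$-morphism $\p:\Psi^t(Y)\lra\Psi^t(X)$ equals $\LAM^t(f)$ for some continuous $f:X\lra Y$.
\end{lm}

\begin{proof}
For $x\in X$ put
$$\FF_x=\{G\in RC(Y)\mid x\in\intr\p(G)\}.$$
This family omits $\ems$ by (DLC1), and it is closed under $\we$ by (DLC2) and (\ref{meet}). Since $F\we G\sbe F\cap G$, it has the finite intersection property. It also has a compact member, by (DLC4) applied to a compact regular closed neighbourhood of $x$. We may therefore choose a point $f(x)\in\bigcap\FF_x$. By this choice, $\intr\p(G)\sbe f\inv(G)$ for every $G\in RC(Y)$.

Now let $f(x)\in\intr G$. Choose $H\in CR(Y)$ with $f(x)\in\intr H$ and $H\ll G$. Then $f(x)\notin H^*$, so $x\notin\intr\p(H^*)$. This says that $x\in(\p(H^*))^*$, and (DLC3) gives $x\in\intr\p(G)$. Thus
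\begin{equation}\label{open}
f\inv(\intr G)\sbe\intr\p(G)\sbe f\inv(G)\qquad\text{for all }G\in RC(Y).
\end{equation}

Any neighbourhood of $f(x)$ contains a regular closed neighbourhood $G$ of $f(x)$. By (\ref{open}), $\intr\p(G)$ is a neighbourhood of $x$ that $f$ maps into $G$. So $f$ is continuous. Consequently $f\inv(G)$ is closed for every $G\in RC(Y)$, and it contains $\cl\intr\p(G)=\p(G)$. Hence $\p$ brackets $f$. By (DLC5) and Lemma \ref{easy}(a), $\p=\p\cuk=\LAM^t(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em The category and the functors.} For a function $\p:A\lra B$ between CLCAs put $\overline\p=\la_B\circ\p\circ\la_A\inv$. The axioms (DLC1)--(DLC5) and the operation $\p\mapsto\p\cuk$ are invariant under composition with LCA-isomorphisms on either side. So by Theorem \ref{roeper}, $\p$ is a $\DLC$-morphism iff $\overline\p$ is, and $\overline{\psi\diamond\p}=\overline\psi\diamond\overline\p$. By Lemmas \ref{easy}(b) and \ref{key}, the equation
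\begin{equation}\label{def}
\overline\p=\LAM^t(\LAM^a(\p))
\end{equation}
therefore defines a bijection $\p\mapsto\LAM^a(\p)$ from the $\DLC$-morphisms $A\lra B$ onto the continuous maps $\Psi^a(B)\lra\Psi^a(A)$. By Lemma \ref{easy}(c), $id_A$ is the morphism corresponding to the identity map, and for composable morphisms
$$\overline{\psi\diamond\p}=\LAM^t(\LAM^a(\psi))\diamond\LAM^t(\LAM^a(\p))=\LAM^t(\LAM^a(\p)\circ\LAM^a(\psi)).$$
Thus $\psi\diamond\p$ is the morphism corresponding to $\LAM^a(\p)\circ\LAM^a(\psi)$. The associative and identity laws now pass from $\HLC$ to $\DLC$. Hence $\DLC$ is a category, $\LAM^a$ and $\LAM^t$ are contravariant functors, and $\LAM^t$ is full and faithful.

\smallskip
{\em Formula (\ref{laf}).} Put $f=\LAM^a(\p)$, and let $a\in\BB$ and $\s'\in\Psi^a(B)$. Since $\overline\p$ brackets $f$, for every $b\in A$ we have
$$f(\s')\in\intr\la_A(b)\ \Longrightarrow\ \p(b)\in\s'\ \Longrightarrow\ f(\s')\in\la_A(b).$$
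If $a\in f(\s')$ and $a\ll b$, then $f(\s')\in\la_A(a)\sbe\intr\la_A(b)$, so $\p(b)\in\s'$. If $a\notin f(\s')$, then the compact set $\la_A(a)$ omits $f(\s')$. Proposition \ref{lc} gives $b$ with $a\ll b$ and $f(\s')\notin\la_A(b)$, so $\p(b)\notin\s'$.

\smallskip
{\em The isomorphism $\la$.} Identity functions are $\DLC$-morphisms, so by the invariance noted above, $\la_A$ and $\la_A\inv$ are too. They are inverse under $\diamond$ because $id\cuk=id$. Equation (\ref{def}) says that $\la_B\circ\p=\LAM^t(\LAM^a(\p))\circ\la_A$. Applying the operation $\psi\mapsto\psi\cuk$ to both sides gives
\begin{equation}\label{nat}
\la_B\diamond\p=\LAM^t(\LAM^a(\p))\diamond\la_A,
\end{equation}
which is naturality.

\smallskip
{\em The isomorphism $t$.} As $\LAM^t$ is full and faithful, the isomorphism $\la_{\Psi^t(X)}$ equals $\LAM^t(h_X)$ for a homeomorphism $h_X:\Psi^a(\Psi^t(X))\lra X$. For a homeomorphism, (\ref{lt}) reduces to $\LAM^t(h_X)(F)=h_X\inv(F)$. Hence $F\in\s$ iff $h_X(\s)\in F$, for all $F\in RC(X)$ and $\s\in\Psi^a(\Psi^t(X))$. This says that $t_X=h_X\inv$, so $t_X$ is a well-defined homeomorphism.

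Finally, let $f:X\lra Y$ be continuous and put $f'=\LAM^a(\LAM^t(f))$. For $\p=\LAM^t(f)$, equation (\ref{nat}) reads $\LAM^t(f\circ h_X)=\LAM^t(h_Y\circ f')$. By faithfulness $f\circ h_X=h_Y\circ f'$, that is, $t_Y\circ f=f'\circ t_X$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{easy}(b) verifies (DLC3) without assuming that $F$ is compact. So every $\DLC$-morphism satisfies $(\p(a^*))^*\ll\p(b)$ for {\em all}\/ $a\ll b$. This is Dimov's condition (DLC3S). In \cite{D} it is the key to showing that $\DLC$ is a category; here it is a by-product.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BMO} G. Bezhanishvili, P. J. Morandi and B. Olberding, {\em De Vries duality for normal spaces and locally compact Hausdorff spaces}, arXiv:1804.04303.

\bibitem{dV} H. de Vries, {\em Compact Spaces and Compactifications: An Algebraic Approach}, Van Gorcum, Assen, 1962.

\bibitem{D} G. D. Dimov, {\em A de Vries-type duality theorem for locally compact spaces -- I}, arXiv:0903.2589. See also {\em A de Vries-type duality theorem for the category of locally compact spaces and continuous maps. I}, Acta Math. Hungar. 129 (2010), 314--349.

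\bibitem{DIT} G. Dimov, E. Ivanova-Dimova and W. Tholen, {\em Categorical extension of dualities: from Stone to de Vries and beyond, II}, arXiv:2109.07172.

\bibitem{E} R. Engelking, {\em General Topology}, second edition, Heldermann, Berlin, 1989.

\bibitem{LE} S. Leader, {\em Local proximity spaces}, Math. Ann. 169 (1967), 275--281.

\bibitem{NW} S. A. Naimpally and B. D. Warrack, {\em Proximity Spaces}, Cambridge University Press, 1970.

\bibitem{R} P. Roeper, {\em Region-based topology}, J. Philos. Logic 26 (1997), 251--309.

\bibitem{VDDB} D. Vakarelov, G. Dimov, I. D\"untsch and B. Bennett, {\em A proximity approach to some region-based theories of space}, J. Appl. Non-Classical Logics 12 (2002), 527--559.

\end{thebibliography}

\end{document}
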